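\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\def\GL{{\rm GL}}
\def\St{{\rm St}}
\def\JL{{\rm JL}}
\def\Ad{{\rm Ad}}
\def\trace{\operatorname{trace}}
\def\vol{\operatorname{vol}}
\def\fo{{\mathfrak o}}
\def\fc{{\mathfrak c}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\cU{{\mathcal U}}
\def\TT{{\mathbb T}}
\def\be{{\mathbf e}}
\def\bs{\backslash}

\begin{document}

\title[Plancherel measure for $\GL(n)$: a short proof]
{Plancherel measure for $\GL(n,F)$ and $\GL(m,D)$: a short proof of the explicit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field of any characteristic. Aubert and Plymen expressed each Bernstein component of Plancherel measure for $\GL(n,F)$ in terms of a few numerical invariants. We obtain their formula by applying Parseval's identity to a Whittaker function multiplied by $|\det|^s$. The Rankin--Selberg functional equation turns this identity into a Poisson integral, and the Plancherel density is its boundary value. The argument does not use Harish-Chandra's Plancherel theorem, intertwining operators, the Langlands--Shahidi formula or types. The formal degree formulas and the transfer-of-measure theorems, including the one for $\GL(m,D)$, are deduced.
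\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the explicit Plancherel formula for $\GL(n)$, due to Aubert and Plymen \cite{AP}, with all its constants.

Let $F$ be a nonarchimedean local field, with ring of integers $\fo$ and uniformizer $\varpi$. Let $G=\GL(n)=\GL(n,F)$, and let $\nu$ be Plancherel measure for the Haar measure which gives $\GL(n,\fo)$ volume $1$. A Bernstein component $\Omega$ of $G$ is specified by unitary supercuspidal representations $\sigma_1,\ldots,\sigma_t$, no two of which are unramified twists of each other, together with their multiplicities. The following \emph{fundamental invariants} of $\Omega$ will enter:
\begin{itemize}
\item the order $q$ of the residue field;
\item the sizes $m_a$, where $\sigma_a$ is a representation of $\GL(m_a)$;
\item the exponents $e_a$, that is, the multiplicities, with $\sum e_am_a=n$;
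\item the torsion numbers $r_a$, which count the unramified characters fixing $\sigma_a$;
\item the conductors $f_{ab}=f(\sigma_a^\vee\times\sigma_b)$.
\end{itemize}

For a partition $l=(l_1,\ldots,l_k)$ of $e$, let $S_l$ be the group of permutations of $1,\ldots,k$ which preserve the $l_i$. The disjoint union $X_e$ of the orbifolds $\TT^k/S_l$ is the extended quotient of $\TT^e$ by the symmetric group. The tempered representations in $\Omega$ are parametrized by $X_{e_1}\times\cdots\times X_{e_t}$, as recalled in section 2. We write $dz$ for Haar measure of mass $1$ on $\TT^k$. On a finite quotient of $\TT^k$, it means the restriction of this measure to a fundamental domain.

For $Q>1$, let $\eta_{e,Q}$ be the measure on $X_e$ which equals $H_l(Q;z)\,dz$ on $\TT^k/S_l$, where
\begin{equation}\label{H}
H_l(Q;z)=\prod_{i=1}^k\frac{Q^{l_i(l_i+1)/2}}{Q^{l_i}-1}\cdot
\prod_{i<j}\prod_g\left|\frac{1-z_jz_i^{-1}Q^{g}}{1-z_jz_i^{-1}Q^{-g-1}}\right|^2 .
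\end{equation}
Here $g$ runs in steps of $1$ from $|l_i-l_j|/2$ to $(l_i+l_j)/2-1$. Finally, put
\[
v_n=v_n(q)=q^{-n^2}|\GL(n,q)|=\prod_{j=1}^n(1-q^{-j}).
\]

\begin{thm}[Aubert--Plymen]\label{main}
The part of $\nu$ carried by $\Omega$ is
\[
\nu_\Omega=v_n\cdot q^{\frac12\sum_{a,b}e_ae_bf_{ab}}\cdot
\eta_{e_1,q^{r_1}}\times\cdots\times\eta_{e_t,q^{r_t}} .
\]
\end{thm}

This is \cite[Theorems 5.4 and 5.7]{AP} with the formal degrees evaluated. We recover those two statements in their original form as Corollaries \ref{HCform} and \ref{product}. The formal degree formula \cite[Theorem 6.3]{AP} and the transfer-of-measure theorem \cite[Theorem 6.12]{AP} follow in section 6.

The idea is as follows. Multiply a Whittaker function of a tempered representation $\pi_0$ by $|\det|^s$, with $s>0$, and cut it off where the last row is large. The result is square integrable on $N\bs G$, where $N$ is the upper unitriangular group. Its norm and its spectral coefficients are Rankin--Selberg integrals. After the functional equation, Parseval's identity reads, up to the normalization of Haar measure,
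\[
\int\frac{|\gamma(2s,\pi_0\times\pi_0^\vee)|}{|\gamma(s,\pi_0\times\pi^\vee)|^2}\;b_s(\pi)\,d\nu(\pi)=1,
\]
where $b_s(\pi)\to1$ as $(s,\pi)\to(0,\pi_0)$. Near a general $\pi_0$, the quotient of $\gamma$-factors is a product of Poisson kernels times a known function. Letting $s\to0$ gives the density at $\pi_0$.

Sections 2 and 3 contain Parseval's identity and the $\gamma$-factors. Section 4 contains the main argument, and section 5 completes the proof of Theorem \ref{main}. The results used without proof in these sections are labelled (A)--(E).

In section 7 we transfer the measure to $\GL(n',D)$, as in \cite[Theorem 7.2]{AP}. The input from the Jacquet--Langlands theory is the same as there. A dilation argument replaces the Shalika germs, Rogawski's formula and the use of close local fields.

\smallskip
\emph{Historical Note.} The proof in \cite{AP} starts from Harish-Chandra's Plancherel theorem and product formula \cite{Wald}. It takes the $\mu$-function from Shahidi \cite{Sh}, and the formal degrees from the theory of types. Hiraga, Ichino and Ikeda \cite{HII} recast the answer in terms of adjoint $\gamma$-factors.

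The closest earlier work is that of Ichino, Lapid and Mao \cite[\S2]{ILM}. They compute formal degrees for $\GL(n)$ by the Rankin--Selberg method, using a lemma from \cite[Appendix A]{FLO} suggested by Jacquet. The shortest route to Theorem \ref{main} that we know in the literature combines their result with the theorems of Harish-Chandra and Shahidi. We use the tools of \cite{ILM} on the whole tempered dual at once, so that those theorems are no longer needed.

Regularization by $|\det|^s$ has been used before. Goldfeld and Kontorovich \cite{GK} combine it with Stade's formula and contour shifts for the spherical spectrum of $\GL(n,\mathbb R)$; see \cite{Gu} for the $p$-adic spherical case. Beuzart-Plessis \cite{BP} combines it with a functional equation to decompose $L^2(\GL(n,F)\bs\GL(n,E))$, taking the explicit Plancherel measure of the group as known. Reading a spectral density off a Poisson integral is the classical Weyl--Titchmarsh method. The two lemmas of section 2 are known, see \cite[Lemma 4.4]{LM} and \cite[\S6.3]{SV}, and we include proofs. What we have not found elsewhere is the positive identity of Theorem \ref{identity} and its use in Theorem \ref{density}.

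\section{The Plancherel formula for Whittaker functions}

\subsection{Background}
We use the following standard facts.

\smallskip
(A) \emph{The abstract Plancherel theorem} \cite[18.8]{Di}, \cite{Be3}. There is a unique positive measure $\nu$ on the unitary dual such that
\[
\alpha(1)=\int\trace\pi(\alpha)\,d\nu(\pi)\qquad(\alpha\in C_c^\infty(G)).
\]
It is carried by the tempered dual. Nothing further about its shape is assumed.

\smallskip
(B) \emph{The tempered dual} \cite{J}, \cite{Ze}. Choose a unitary representative $\sigma$ in each class of supercuspidals modulo unramified twist. Every discrete series representation is a unitary unramified twist of a unique generalized Steinberg representation $\St(\sigma,l)$. The latter has cuspidal support $|\det|^c\sigma$, with $c=(1-l)/2,\ldots,(l-1)/2$, and has the same torsion number as $\sigma$.

Let $\delta_1,\ldots,\delta_k$ be such representations, of groups $\GL(n_i)$ with $\sum n_i=n$, and let $r_i$ now denote the torsion number of $\delta_i$. For unitary unramified $\chi_i$, the induced representation
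\[
\pi_z=\chi_1\delta_1\times\cdots\times\chi_k\delta_k,\qquad z_i=\chi_i(\varpi)^{r_i},
\]
is irreducible, tempered and generic. Every irreducible tempered representation arises in this way, uniquely up to the order of the factors. So the tempered dual is a disjoint union of \emph{components} $\cO=\TT^k/S$, where $S$ permutes the indices with equal $\delta_i$. For $\alpha\in C_c^\infty(G)$, the function $z\mapsto\trace\pi_z(\alpha)$ is continuous. For $a\ge1$, only finitely many components have nonzero vectors fixed by $K_a=1+\varpi^a{\rm M}(n,\fo)$, see \cite{Be1}.

\smallskip
Fix a character $\psi$ of $F$ with conductor $\fo$, and give $\fo$ volume $1$. Write $G_j=\GL(j)$, embedded in the upper left corner of $G$. Let $N_j$ be its upper unitriangular subgroup, and put $N=N_n$ and $\psi(u)=\psi(\sum u_{i,i+1})$. Until the end of section 4 we use the measures $|\det x|^{-j}\prod dx_{ii'}$ on $G_j$ and $\prod du_{ii'}$ on $N_j$. Then $\GL(n,\fo)$ has volume $v_n$, so the corresponding Plancherel measure is
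\[
\nu^\psi=v_n^{-1}\nu .
\]

Let $\be_j$ be the row vector $(0,\ldots,0,1)\in F^j$. For $0\ne\xi\in F^j$, let $x_\xi\in G_j$ be any matrix with last row $\xi$. A change of variables gives
\begin{equation}\label{rows}
\int_{N_j\bs G_j}\varphi(x)|\det x|\,dx=\int_{F^j}\int_{N_{j-1}\bs G_{j-1}}\varphi(hx_\xi)\,dh\,d\xi .
\end{equation}

We realize a tempered $\pi$ in its Whittaker model $\cW(\pi)$, so that $W(ux)=\psi(u)W(x)$ for $u\in N$.

\smallskip
(C) \emph{The inner product} \cite[Theorem A and \S6]{Be2}. The integral
\[
[W,W']=\int_{N_{n-1}\bs G_{n-1}}W(h)\overline{W'(h)}\,dh
\]
converges absolutely, and is a $G$-invariant inner product on $\cW(\pi)$.

\subsection{Parseval's identity}

\begin{lem}\label{inversion}
Let $a\ge1$. There are arbitrarily large compact open sets $C\subset N$ such that, for all tempered $\pi$ and all $K_a$-fixed $W\in\cW(\pi)$,
\[
|W(1)|^2=\int_C[\pi(u)W,W]\,\overline{\psi(u)}\,du .
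\]
\end{lem}
\begin{proof}
For $0\le j\le n-1$, put
\[
[W,W']_j=\int_{N_j\bs G_j}W(x)\overline{W'(x)}\,|\det x|^{j+1-n}\,dx .
\]
Thus $[W,W']_{n-1}=[W,W']$ and $[W,W']_0=W(1)\overline{W'(1)}$. Suppose that $W$ and $W'$ are fixed by $K_b$. For $\xi\in\be_j+\varpi^b\fo^j$ we may take $x_\xi\in K_b$. So (\ref{rows}) gives, for $j\geq1$,
\begin{equation}\label{step}
[W,W']_{j-1}=q^{bj}\int_{\be_jx\in\be_j+\varpi^b\fo^j}W(x)\overline{W'(x)}\,|\det x|^{j+1-n}\,dx ,
\end{equation}
the integral being taken in $N_j\bs G_j$. With $W=W'$, this shows by descending induction that all these integrals converge.

Let $U_j(b)$ consist of the $u\in N$ which differ from $1$ only in column $j+1$, by a vector $\underline u\in\varpi^{-b}\fo^j$. For $x\in G_j$ we have
\[
W(xu)\overline{\psi(u)}=\psi((\be_jx-\be_j)\underline u)\,W(x).
\]
Integrating in $\underline u$ and comparing with (\ref{step}), we get
\[
[W,W']_{j-1}=\int_{U_j(b)}[\pi(u)W,W']_j\,\overline{\psi(u)}\,du .
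\]
Apply this for $j=1,\ldots,n-1$ in turn. At stage $j$, choose $b_j\ge a$ so that $K_{b_j}$ lies in all conjugates of $K_a$ by the compact set $U_{j-1}(b_{j-1})\cdots U_1(b_1)$. This choice is independent of $\pi$ and $W$, and the $b_j$ may be as large as we wish. Take $C=U_{n-1}(b_{n-1})\cdots U_1(b_1)$.
\end{proof}

Let $\varphi$ be a function on $G$ with $\varphi(ux)=\psi(u)\varphi(x)$, right invariant under some $K_a$. When the integrals converge absolutely, we put
\[
(\varphi,W)=\int_{N\bs G}\varphi\overline W,\qquad
\|\varphi\|_\pi=\sup\{|(\varphi,W)|:W\in\cW(\pi),\ [W,W]=1\}.
\]
Then $\|\varphi\|_\pi^2$ is the finite sum of the $|(\varphi,W)|^2$ over an orthonormal basis of the $K_a$-fixed vectors. A \emph{truncation} of $\varphi$ is its product with the characteristic function of a compact, right $K_a$-invariant subset of $N\bs G$.

\begin{lem}\label{parseval}
Suppose that $\varphi$ is square integrable on $N\bs G$, and that $(\varphi,W)$ converges absolutely for all tempered $\pi$ and all $W\in\cW(\pi)$. Then
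\[
\int_{N\bs G}|\varphi|^2=\int\|\varphi\|_\pi^2\,d\nu^\psi(\pi).
\]
If $\varphi$ has compact support modulo $N$, then $\|\varphi\|_\pi$ is continuous in $\pi$.
\end{lem}
\begin{proof}
Suppose first that the support is compact modulo $N$. Write $\overline{\varphi(x)}=\int_N\alpha(ux)\psi(u)\,du$ with $\alpha\in C_c^\infty(G)$. Increasing $a$, we may take $\alpha$ bi-invariant under $K_a$. Then $\overline{(\varphi,W)}=(\pi(\alpha)W)(1)$. Put $\alpha^*(x)=\overline{\alpha(x^{-1})}$. We apply Lemma \ref{inversion} to $\pi(\alpha)W$ and sum over an orthonormal basis, to obtain
\[
\|\varphi\|_\pi^2=\trace\pi(\beta),\qquad
\beta(x)=\int_C(\alpha*\alpha^*)(u^{-1}x)\,\overline{\psi(u)}\,du .
\]
The function $\beta\in C_c^\infty(G)$ is independent of $\pi$, and this proves continuity. If $C$ is large, then (A) gives
\[
\int\|\varphi\|_\pi^2\,d\nu^\psi=\beta(1)=\int_N\int_G\alpha(ux)\overline{\alpha(x)}\,\psi(u)\,dx\,du=\int_{N\bs G}|\varphi|^2 .
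\]

In general, take an exhausting sequence of truncations $\varphi_i$. Then $\|\varphi-\varphi_i\|_\pi\to0$ for each $\pi$. Fatou's lemma, applied to $\varphi_{i'}-\varphi_i$ as $i'\to\infty$, gives
\[
\int\|\varphi-\varphi_i\|_\pi^2\,d\nu^\psi\le\int_{N\bs G}|\varphi-\varphi_i|^2 .
\]
The right side tends to $0$, so the identity passes to the limit.
\end{proof}

\section{Calculation of the Rankin--Selberg $\gamma$-factors}

Let $\Phi$ be the characteristic function of $\fo^n$, which is its own Fourier transform. For tempered $\pi,\pi'$, and for $W\in\cW(\pi)$ and $W'\in\cW(\pi')$, put
\[
Z_s(W,W')=\int_{N\bs G}W(x)\overline{W'(x)}\,\Phi(\be_nx)\,|\det x|^s\,dx .
\]
We only use real $s$, and we omit $\psi$ from the local factors. Let $w_0$ be the antidiagonal permutation matrix, and put $W^*(x)=\overline{W(w_0\,{}^tx^{-1})}$. Since $\pi$ is unitary, the Gelfand--Kazhdan description of $\pi^\vee$ shows that $W\mapsto W^*$ is an antilinear involution of $\cW(\pi)$.

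\smallskip
(D) \emph{The functional equation} \cite[Theorem 2.7 and \S8]{JPSS}. The integral $Z_s(W,W')$ converges absolutely for $s>0$, and is rational in $q^{-s}$. For $0<s<1$,
\[
|Z_{1-s}(W^*,W'^*)|=|\gamma(s,\pi\times\pi'^\vee)|\cdot|Z_s(W,W')| .
\]

(E) \emph{The local factors} \cite[Theorem 3.1 and Proposition 8.1]{JPSS}. The $\gamma$-factor of a pair is the product of the $\gamma$-factors of the pairs taken from the two cuspidal supports. Let $\sigma,\sigma'$ be among the chosen supercuspidals, let $\chi,\chi'$ be unitary and unramified, and put $f=f(\sigma^\vee\times\sigma')=f(\sigma\times\sigma'^\vee)$. Then
\[
|\epsilon(s,\chi\sigma\times(\chi'\sigma')^\vee)|=q^{f(1/2-s)}.
\]
The $L$-factor is $1$ if $\sigma\neq\sigma'$. If $\sigma=\sigma'$, with torsion number $r$, it is $(1-wq^{-rs})^{-1}$, where $w=(\chi/\chi')(\varpi)^r$. As usual, $\gamma(s)=\epsilon(s)L^\vee(1-s)/L(s)$, where $L^\vee$ belongs to the dual pair.

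\smallskip
We note two consequences of (C). For $W,W'$ in the same model $\cW(\pi)$,
\begin{equation}\label{Z1}
Z_1(W,W')=[W,W'],\qquad [W^*,W^*]=[W,W].
\end{equation}
Indeed, by (\ref{rows}), $Z_1(W,W')$ is the integral of $[\pi(x_\xi)W,\pi(x_\xi)W']$ over $\xi\in\fo^n$. Also $[W^*,W^*]$ is an invariant positive form, hence equal to $c\,[W,W]$ with $c>0$, and $c^2=1$ because $W^{**}=W$.

\begin{lem}\label{gamma}
Let $\delta=\chi\St(\sigma,l)$ and $\delta'=\chi'\St(\sigma',l')$, and let $0\le s<1$. If $\sigma\ne\sigma'$, then $|\gamma(s,\delta\times\delta'^\vee)|=q^{ll'f(1/2-s)}$. If $\sigma=\sigma'$ and $Q=q^r$, then
\[
|\gamma(s,\delta\times\delta'^\vee)|=q^{ll'f(1/2-s)}\,Q^{-ll's}\prod_g\left|\frac{1-wQ^{g+s}}{1-wQ^{-g-1+s}}\right| ,
\]
where $g$ runs from $|l-l'|/2$ to $(l+l')/2-1$.
\end{lem}
\begin{proof}
By (E), we must multiply the supercuspidal factors at the points $s+c+c'$, where $c,c'$ run through the two segments. The $ll'$ numbers $c+c'$ fall into strings $-g,-g+1,\ldots,g$, one for each $g$ in the stated range. The $\epsilon$-factors therefore contribute $q^{ll'f(1/2-s)}$. If $\sigma=\sigma'$, the $L$-factors at a point $s$ contribute
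\[
\left|\frac{1-wQ^{-s}}{1-\overline wQ^{s-1}}\right|=Q^{1-s}\left|\frac{1-wQ^{-s}}{1-wQ^{-(s-1)}}\right| .
\]
Along one string this telescopes to
\[
Q^{(2g+1)(1-s)}\left|\frac{1-wQ^{-s-g}}{1-wQ^{-s+g+1}}\right|
=Q^{-(2g+1)s}\left|\frac{1-wQ^{g+s}}{1-wQ^{-g-1+s}}\right| .\qedhere
\]
\end{proof}

These factors are finite for $0\le s<1$, and nonzero for $0<s<1$. A zero at $s=0$ can only come from $g=0$, which requires $\sigma=\sigma'$ and $l=l'$. Hence, for two components given by $(\delta_i)_{i\le k}$ and $(\delta_j')_{j\le k'}$ as in (B),
\begin{equation}\label{shape}
|\gamma(s,\pi_y\times\pi_z'^\vee)|=A(s,y,z)\prod_{(i,j):\,\delta_i=\delta_j'}|1-q^{-r_is}y_i/z_j| ,
\end{equation}
where $A$ is positive and continuous on $[0,\frac12]\times\TT^k\times\TT^{k'}$. The square of each factor in the product is comparable to $s^2+|y_i-z_j|^2$. Taking the two components equal, we define
\begin{equation}\label{rho}
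\rho(z)=\lim_{s\to0^+}\frac{|\gamma(s,\pi_z\times\pi_z^\vee)|}{\prod_i(1-q^{-r_is})}
=A(0,z,z)\prod_{i<j,\ \delta_i=\delta_j}|z_i-z_j|^2 .
\end{equation}
We call $z$ \emph{regular} if $\rho(z)\ne0$. This means that $z$ has trivial stabilizer in $S$.

\section{The Poisson integral formula}

Fix a tempered representation $\pi_0$. For $0<s\le\frac14$, put
\[
\Gamma_s(\pi)=\frac{|\gamma(2s,\pi_0\times\pi_0^\vee)|}{|\gamma(s,\pi_0\times\pi^\vee)|^2}.
\]

\begin{thm}\label{identity}
There are continuous functions $b_s$, for $0\le s\le\frac14$, from the tempered dual to $[0,1]$, which vanish outside a fixed finite union of components and satisfy
\begin{equation}\label{key}
\int\Gamma_s(\pi)\,b_s(\pi)\,d\nu^\psi(\pi)=1\qquad(s>0).
\end{equation}
Moreover $b_s\to b_0$ uniformly as $s\to0$, and $b_0(\pi_0)=1$.
\end{thm}
\begin{proof}
Choose $V\in\cW(\pi_0)$ with $[V,V]=1$, fixed by $K_a$ say. Put
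\[
\varphi_s(x)=V(x)\,\Phi(\be_nx)\,|\det x|^s,\qquad
\varphi_s^*(x)=V^*(x)\,\Phi(\be_nx)\,|\det x|^{1-s}.
\]
Then $(\varphi_s,W)=Z_s(V,W)$ and $(\varphi_s^*,W^*)=Z_{1-s}(V^*,W^*)$. For $s>0$, Lemma \ref{parseval} gives
\[
Z_{2s}(V,V)=\int\|\varphi_s\|_\pi^2\,d\nu^\psi(\pi).
\]
By (D) and (\ref{Z1}),
\[
Z_{2s}(V,V)=\frac{Z_{1-2s}(V^*,V^*)}{|\gamma(2s,\pi_0\times\pi_0^\vee)|},\qquad
\|\varphi_s\|_\pi=\frac{\|\varphi_s^*\|_\pi}{|\gamma(s,\pi_0\times\pi^\vee)|}.
\]
So (\ref{key}) holds with
\[
b_s(\pi)=\|\varphi_s^*\|_\pi^2\,\big/\,Z_{1-2s}(V^*,V^*).
\]
This makes sense at $s=0$ as well. It vanishes unless $\pi$ has a nonzero $K_a$-fixed vector, and (\ref{Z1}) gives $b_0(\pi_0)=1$.

If $\varphi$ is supported where $\be_nx\in\fo^n$, then the Cauchy--Schwarz inequality and $Z_1(W,W)=[W,W]$ give a bound independent of $\pi$:
\begin{equation}\label{CS}
\|\varphi\|_\pi^2\le\int_{N\bs G}|\varphi(x)|^2\,|\det x|^{-1}\,dx .
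\end{equation}
For $\varphi=\varphi_s^*$ the right side is $Z_{1-2s}(V^*,V^*)$, so $b_s\le1$. Next take for $\varphi$ the difference between $\varphi_s^*$ and its truncations. We see that $\|\varphi_s^*\|_\pi$ is a uniform limit of continuous functions of $\pi$. Finally, for $\varphi=\varphi_s^*-\varphi_0^*$ the right side is $(Z_{1-2s}-2Z_{1-s}+Z_1)(V^*,V^*)$, which tends to $0$ with $s$. Hence $b_s\to b_0$ uniformly.
\end{proof}

\begin{thm}\label{density}
On each component $\cO=\TT^k/S$ we have $d\nu^\psi(\pi_z)=\rho(z)\,dz$.
\end{thm}
\begin{proof}
Lift $\nu^\psi|_{\cO}$ to the $S$-invariant measure $\tilde\nu$ on $\TT^k$ whose image in $\cO$ is $|S|\,\nu^\psi$. Near a regular point, the quotient map identifies $\tilde\nu$ with $\nu^\psi$. We must show that $\tilde\nu=\rho\,dz$. We apply (\ref{key}) with $\pi_0=\pi_y$, and write $B_s$ for the ball of radius $s$ about $y$.

\smallskip
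\emph{Step 1: an upper bound.} Let $y$ be arbitrary, and let $a\ge k$ be the number of pairs $(i,j)$ with $\delta_i=\delta_j$ and $y_i=y_j$. By (\ref{shape}), $\Gamma_s(\pi_z)$ is comparable to $s^a/s^{2a}\ge s^{-k}$ for $z\in B_s$. Also $b_s\ge\frac12$ there when $s$ is small. The integrand in (\ref{key}) is nonnegative, so $\tilde\nu(B_s)=O(s^k)$. A nonzero singular measure has infinite derivative at some point \cite[Theorem 7.15]{Ru}. Since $y$ was arbitrary, it follows that $\tilde\nu=p(z)\,dz$ for some integrable function $p$.

From now on let $y$ be regular. For $z$ near $y$, (\ref{shape}) and (\ref{rho}) give
\begin{equation}\label{local}
\Gamma_s(\pi_z)\,b_s(\pi_z)=P_s(z)R_s(z),\qquad
P_s(z)=\prod_{i=1}^k\frac{1-q^{-2r_is}}{|1-q^{-r_is}y_i/z_i|^2},
\end{equation}
where $R_s(z)\to1/\rho(y)$ as $(s,z)\to(0,y)$. The function $P_s$ is a product of Poisson kernels. On $B_s$ it is at least $cs^{-k}$, with $c>0$ independent of $y$. So (\ref{key}) and Lebesgue's differentiation theorem give
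\begin{equation}\label{upper}
p\le{\rm const}\cdot\rho\quad\text{almost everywhere.}
\end{equation}
This holds on every component. In particular $p$ is bounded.

\smallskip
\emph{Step 2: only a neighbourhood of $\pi_y$ contributes.} Consider any component, given by $(\delta_j')_{j\le k'}$, and a point $z^0\in\TT^{k'}$ with $\pi'_{z^0}\not\cong\pi_y$. For $1\le i\le k$, put
\[
I_i=\{j:\delta'_j=\delta_i,\ z_j^0=y_i\}.
\]
These sets are disjoint, because $y$ is regular. At least one is empty. Otherwise, as $\sum n_i=n$, they would be singletons exhausting the indices $j$, and we would have $\pi'_{z^0}\cong\pi_y$.

The numerator of $\Gamma_s$ is $O(s^k)$. By (\ref{shape}), (\ref{rho}) and (\ref{upper}), the integrand of (\ref{key}) with respect to $dz$ is therefore bounded near $z^0$ by a constant times
\[
\prod_{i=1}^k\left(s\cdot\frac{\prod_{j<j'\in I_i}|z_j-z_{j'}|^2}{\prod_{j\in I_i}(s^2+|z_j-y_i|^2)}\right).
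\]
If $I_i$ is empty, the $i$th factor is $s$. If not, let $j_0\in I_i$ minimize $|z_j-y_i|$. Then $|z_j-z_{j_0}|\le2|z_j-y_i|$ for all $j\in I_i$, so the numerator absorbs every denominator except the one for $j_0$. The $i$th factor is thus at most a constant times
\[
\sum_{j\in I_i}\frac{s}{s^2+|z_j-y_i|^2},
\]
whose integral is bounded as $s\to0$. Hence a neighbourhood of $z^0$ contributes $O(s)$ to (\ref{key}). Only finitely many components occur, and they are compact. So for every small neighbourhood $U$ of $y$,
\begin{equation}\label{limit}
\lim_{s\to0}\int_UP_s(z)R_s(z)\,p(z)\,dz=1 .
\end{equation}

\emph{Step 3: the boundary value.} Let $y$ be also a Lebesgue point of $p$. The kernel $P_s$ has mass $1$ and is $O(s^{-k})$. Its mass outside $B_{Ms}$ is $O(1/M)$, uniformly in $s$. Since $p$ is bounded, it follows that $\int_UP_s\,p\,dz\to p(y)$. By shrinking $U$, we make $R_s$ as close to $1/\rho(y)$ as we wish for small $s$. So (\ref{limit}) gives $p(y)=\rho(y)$. This holds for almost all $y$.
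\end{proof}

\section{The Bernstein decomposition of Plancherel measure}

We return to the standard Haar measure, for which $d\nu=v_n\,\rho(z)\,dz$. By the multiplicativity in (E),
\begin{equation}\label{factor}
\rho(z)=\prod_i\rho(\delta_i)\cdot\prod_{i<j}|\gamma(0,\chi_i\delta_i\times(\chi_j\delta_j)^\vee)|^2 ,
\end{equation}
where $\rho(\delta)$ is the constant given by (\ref{rho}) when $k=1$. We have used the symmetry of Lemma \ref{gamma} in $\delta$ and $\delta'$.

\subsection{The one exponent case}

Let $\Omega$ be given by a single $\sigma$, with invariants $m,e,r,f$, and put $Q=q^r$. Its tempered components are those with $\delta_i=\St(\sigma,l_i)$, where $l$ is a partition of $e$. Together they form $X_e$.

\begin{thm}\label{one}
We have $\nu_\Omega=v_n\,q^{e^2f/2}\,\eta_{e,Q}$.
\end{thm}
\begin{proof}
In Lemma \ref{gamma}, take $\delta=\delta'=\St(\sigma,l_i)$ and $w=1$. This gives
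\begin{equation}\label{diagonal}
\rho(\delta_i)=q^{l_i^2f/2}\,\frac{\prod_{g=1}^{l_i-1}(Q^g-1)}{\prod_{g=1}^{l_i}(1-Q^{-g})}
=q^{l_i^2f/2}\,\frac{Q^{l_i(l_i+1)/2}}{Q^{l_i}-1}.
\end{equation}
By the same lemma, the $(i,j)$ term of (\ref{factor}) is $q^{l_il_jf}$ times the product over $g$ in (\ref{H}). As $\sum l_i^2+2\sum_{i<j}l_il_j=e^2$, we get $\rho(z)=q^{e^2f/2}H_l(Q;z)$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{main}]
Group the $\delta_i$ in (\ref{factor}) according to their supercuspidals. The terms which involve only $\sigma_a$ have just been computed, and they give $q^{e_a^2f_{aa}/2}\,\eta_{e_a,q^{r_a}}$. A pair $\St(\sigma_a,l_i)$, $\St(\sigma_b,l_j)$ with $a<b$ contributes the constant $q^{l_il_jf_{ab}}$, by Lemma \ref{gamma}. The product of these constants is $q^{\sum_{a<b}e_ae_bf_{ab}}$.
\end{proof}

\begin{corollary}\label{product}
Let $\Omega_a$ be the Bernstein component of $\GL(e_am_a)$ given by $e_a$ copies of $\sigma_a$. Then
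\[
\nu_\Omega=\frac{v_n}{\prod_av_{e_am_a}}\cdot q^{\sum_{a<b}e_ae_bf_{ab}}\cdot\nu_{\Omega_1}\times\cdots\times\nu_{\Omega_t}.
\]
\end{corollary}
\begin{proof}
Compare Theorems \ref{main} and \ref{one}.
\end{proof}

\section{Formal degrees and transfer-of-measure}

We keep the notation of subsection 5.1.

\subsection{Formal degree formulas}

Formal degrees are taken with respect to the quotient of the standard measure by the measure on the centre $F^\times$ which gives $\fo^\times$ volume $1$.

\begin{thm}\label{degree}
We have
\[
d(\St(\sigma,e))=\frac{r}{em}\cdot v_{em}\cdot q^{e^2f/2}\cdot\frac{q^{re(e+1)/2}}{q^{er}-1},
\]
and consequently
\[
\frac{d(\St(\sigma,e))}{d(\sigma)^e}=\frac{m^{e-1}}{r^{e-1}e}\cdot q^{(e^2-e)(f+r-2m^2)/2}\cdot
\frac{(q^r-1)^e}{q^{er}-1}\cdot\frac{|\GL(em,q)|}{|\GL(m,q)|^e}.
\]
\end{thm}
\begin{proof}
Let $\delta=\St(\sigma,e)$ and $n=em$. Decompose $L^2(G)$ over the unitary characters of the centre. These characters form circles, each of mass $1$ for the dual measure. For a fixed central character, Schur orthogonality says that a discrete series representation is an atom of Plancherel measure, of mass equal to its formal degree. The component of $\delta$ covers one of the circles $n/r$ times. Hence
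\begin{equation}\label{mass}
(n/r)\,d(\delta)=v_n\,\rho(\delta),
\end{equation}
and the first formula follows from (\ref{diagonal}). For the second, divide by the $e$th power of the case $e=1$, and substitute $v_j=q^{-j^2}|\GL(j,q)|$.
\end{proof}

In particular, the formal degrees of the $\sigma_a$, which are listed among the invariants in \cite{AP}, are determined by the other invariants.

For a partition $l$ of $e$, put $n_i=l_im$, $M=\prod\GL(n_i)$ and $\omega=\bigotimes\chi_i\delta_i$. In Harish-Chandra's notation, as used in \cite{AP},
\[
\gamma(G|M)=v_n\Big/\prod v_{n_i},\qquad d(\omega)=\prod d(\delta_i),\qquad d\omega=\prod(n_i/r)\cdot dz .
\]

\begin{corollary}\label{HCform}
On the component attached to $l$,
\[
d\nu=q^{f\sum_{i<j}l_il_j}\cdot\gamma(G|M)\cdot d(\omega)\cdot
\prod_{i<j}\prod_g\left|\frac{1-z_jz_i^{-1}q^{gr}}{1-z_jz_i^{-1}q^{-(g+1)r}}\right|^2d\omega .
\]
\end{corollary}
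\begin{proof}
By (\ref{mass}), $\gamma(G|M)\,d(\omega)\,d\omega=v_n\prod\rho(\delta_i)\,dz$. Now use (\ref{factor}).
\end{proof}

\subsection{Transfer-of-measure}

Theorem \ref{main} shows that two Bernstein components with the same invariants carry the same measure, even over different fields. Now let $E/F$ be an extension with residue field of order $Q=q^r$. Let $G_0=\GL(e,E)$, let $I$ be an Iwahori subgroup, and let $\nu_0$ be the part of Plancherel measure of $G_0$ carried by the representations with nonzero $I$-fixed vectors. Both $\nu_\Omega$ and $\nu_0$ are measures on $X_e$.

Types enter only to interpret the ratio of these measures, as in \cite{BHK}. Let $(J,\lambda)$ be a maximal simple type in $\sigma$. It occurs once in each unramified twist of $\sigma$, and in no other irreducible representation \cite[\S6.2]{BK1}. Let $(J^G,\lambda^G)$ be a $G$-cover of $(J^e,\lambda^{\otimes e})$. The multiplicity of $\lambda^G$ in $\pi$ equals that of $\lambda^{\otimes e}$ in the Jacquet module of $\pi$ for $\GL(m)^e$, by \cite[Theorem 7.9]{BK2}.

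\begin{thm}
We have $\nu_\Omega=\kappa\cdot\nu_0$, where
\[
\kappa=\frac{v_n(q)\,q^{e^2f/2}}{v_e(q^r)}=\frac{\vol(I)\cdot\dim\lambda^G}{\vol(J^G)} .
\]
\end{thm}
\begin{proof}
Theorem \ref{one} for $G_0$, with $m=r=1$ and $f=0$, gives $\nu_0=v_e(Q)\,\eta_{e,Q}$. This proves proportionality, with the first value of $\kappa$.

Apply (A) to the complex conjugate of the character of $\lambda^G$, extended by zero. It gives
\[
\frac{\dim\lambda^G}{\vol(J^G)}=\int\dim{\rm Hom}_{J^G}(\lambda^G,\pi)\,d\nu(\pi).
\]
The integrand vanishes outside $\Omega$. On the component attached to $l$, it is the length of the Jacquet module, which is $e!/\prod l_i!$ by the geometric lemma \cite{Ze}. The same calculation for $(I,1)$ shows that $1/\vol(I)$ is the integral of this same function against $\nu_0$. Dividing, we obtain the second value of $\kappa$.
\end{proof}

\section{The central simple algebras case}

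Let $D$ be a central division algebra of index $d$ over $F$. Let $A={\rm M}(n',D)$, $G'=A^\times$ and $n=dn'$. Give $K'=\GL(n',\fo_D)$ volume $1$, and let $\nu'$ be Plancherel measure for $G'$. Statement (A) holds for $G'$ as well.

We recall the Jacquet--Langlands theory, from \cite{DKV} in characteristic zero and \cite{Ba1,Ba2,Ba3} in positive characteristic. The tempered representations of $G'$ are irreducibly induced from discrete series. Applying the correspondence to each factor gives an injection $\JL$ of the tempered dual of $G'$ into that of $G$.

Say that $\alpha\in C_c^\infty(G)$ \emph{matches} $\alpha'\in C_c^\infty(G')$ if the following holds for every regular semisimple $x\in G$. The orbital integral of $\alpha$ at $x$ is $(-1)^{n-n'}$ times that of $\alpha'$ at $x'$ when $x'$ has the same (reduced) characteristic polynomial as $x$, and is zero when there is no such $x'$. Measures on the centralizers are identified through $F[x]\cong F[x']$.

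\smallskip
(F) \emph{Matching} \cite{DKV}, \cite[\S3]{Ba2}. Every $\alpha'$ is matched by some $\alpha$. For any matching pair and any tempered $\pi'$, we have $\trace\JL(\pi')(\alpha)=\trace\pi'(\alpha')$. For tempered $\pi$ outside the image of $\JL$, we have $\trace\pi(\alpha)=0$.

\smallskip
The next lemma is a form of the well-known homogeneity of nilpotent orbital integrals.

\begin{lem}\label{dilation}
Let $\Lambda$ be a distribution on $A$, supported on the nilpotent elements, and invariant under conjugation and under $Y\mapsto\varpi Y$. Then $\Lambda$ is a multiple of evaluation at $0$.
\end{lem}
\begin{proof}
It is enough to show that the support lies in $\{0\}$. Suppose not. There are finitely many nilpotent classes, so the class of some $Y\ne0$ is open in the support. This class is homeomorphic to $G'/C$, where $C$ is the centralizer of $Y$. On it, $\Lambda$ is a nonzero multiple of an invariant measure \cite[\S1]{BZ}.

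Choose a Jordan basis $\{Y^ib\}$ of $D^{n'}$, with one generator $b$ for each block. Let $h$ multiply $Y^ib$ by $\varpi^i$. Then $hYh^{-1}=\varpi Y$, so multiplication by $\varpi$ acts on $G'/C$ as $xC\mapsto xhC$. It therefore scales the invariant measure by $|\det(\Ad\,h|_{\fc})|^{\pm1}$, where $\fc$ is the commutant of $Y$ in $A$.

The eigenvalues of $\Ad\,h$ on $\fc$ are powers $\varpi^i$. An eigenvector with $i<0$ would kill every generator $b$, and so would be zero. The element $Y\in\fc$ has $i=1$. Hence the scale factor is not $1$, a contradiction.
\end{proof}

\begin{thm}
We have $d\nu'(\pi')=\lambda(D/F)\cdot d\nu(\JL(\pi'))$, where
\[
\lambda(D/F)=\prod_{1\le j<n,\ d\nmid j}(q^j-1)^{-1}.
\]
\end{thm}
\begin{proof}
Consider the invariant distribution
\[
\Lambda(\alpha')=\int\trace\pi'(\alpha')\,d\nu(\JL(\pi')).
\]
By (A) and (F), $\Lambda(\alpha')=\alpha(1)$ for every $\alpha$ matching $\alpha'$.

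Matching is preserved when both functions are multiplied by the same locally constant function of the characteristic polynomial. If $\alpha'$ vanishes on the unipotent elements, we can use this to arrange $\alpha(1)=0$. So $\Lambda$ is supported on the unipotent elements.

Let $\cU\subset G$ and $\cU'\subset G'$ be the open and closed sets of those $1+Y$ for which $Y$ has characteristic polynomial congruent to $X^n$ modulo $\varpi$. If $\alpha'$ is supported in $\cU'$, we can choose $\alpha$ supported in $\cU$. Extend both functions by zero to the matrix algebras, and put
\[
\alpha_\varpi(1+Y)=\alpha(1+\varpi^{-1}Y),\qquad\alpha'_\varpi(1+Y)=\alpha'(1+\varpi^{-1}Y).
\]
These are again supported in $\cU$ and $\cU'$. They match, because scaling $Y$ commutes with conjugation and preserves centralizers, regularity and equality of characteristic polynomials. As $\alpha_\varpi(1)=\alpha(1)$, we get $\Lambda(\alpha'_\varpi)=\Lambda(\alpha')$.

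Lemma \ref{dilation} now gives $\Lambda(\alpha')=c\,\alpha'(1)$ for a constant $c$. We evaluate $c$ on the characteristic function of $K'$. The tempered representations with a nonzero $K'$-fixed vector are the unitary unramified principal series, and in each of them the fixed space is a line \cite{M}. They correspond under $\JL$ to the component with $n'$ factors $\St(1,d)$. So $c$ is the $\nu$-measure of this component.

For the partition $(d,\ldots,d)$, the product over $g$ in (\ref{H}) telescopes, and we find
\[
H_{(d,\ldots,d)}(q;z)=q^{n(n-n')/2}\,H_{(1,\ldots,1)}(q^d;z).
\]
The measure $H_{(1,\ldots,1)}(q^d;z)\,dz$ on $\TT^{n'}/S_{n'}$ has mass $1/v_{n'}(q^d)$. To see this, take a field $E$ with residue field of order $q^d$, and apply (A) and Theorem \ref{one} to the characteristic function of $\GL(n',\fo_E)$. Therefore
\[
c=q^{n(n-n')/2}\,\frac{v_n(q)}{v_{n'}(q^d)}=\frac{\prod_{j=1}^n(q^j-1)}{\prod_{j=1}^{n'}(q^{dj}-1)}=\lambda(D/F)^{-1}.
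\]
The uniqueness in (A) completes the proof.
\end{proof}

\end{document}
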